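# Computation in Multi-Hop Multicast Networks: A Sharp Cut-Set Ratio and Undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two destinations each want the modulo-2 sum of two independent sources, over an arbitrary network of relays. For wireline networks, the cut-set bound $h$ was known to be achievable when $h=1$, and $h/2$ was known to be achievable in general. We determine the worst case. In every wireline network, and in every binary linear deterministic network, linear codes achieve $2h/3$. For every $h$ there is a wireline network in which no code exceeds $(2h+1)/3$. Thus $2/3$ is the optimal constant in a max-flow min-cut theorem for this problem. We then show that no computable formula locates the capacity exactly within this range. The index coding rate of any graph is an affine function of the computation capacity of one such network, and it is undecidable whether the capacity equals the cut-set bound.

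## I. Introduction

A network is often asked to deliver a function of its data rather than the data itself. The basic example is a sum. A storage node needs one to rebuild a parity, and every participant needs one in a step of distributed averaging.

For wireline networks the problem is understood when there is one source or one destination. With one source it is ordinary multicast, and the cut-set bound is tight [2]. With one destination the bound is again tight, by reversing a multicast code [3], [7].

The first case beyond these has two sources and two destinations, both of which want the sum. Let $h$ be the smallest of the four source–destination min-cuts. Ramamoorthy [4] showed that rate 1 is achievable whenever $h\ge1$. Rai, Dey and Shenvi [5] noted that time-sharing achieves $h/2$, and left open whether $h$ is achievable when $h>1$. Suh, Goela and Gastpar [1] studied the problem in the Avestimehr–Diggavi–Tse (ADT) model [6]. They found the capacity of symmetric single-hop networks, where it can approach $2h/3$. They proposed multi-hop networks with two sources and two destinations, beginning with rate 2, as a next step.

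This paper treats all topologies and all rates. Our main result is that the computation capacity always lies between $2h/3$ and $h$, and that $2/3$ cannot be improved even for wireline networks. This answers the question of [5] negatively and replaces its factor $1/2$ by the optimal one. Achievability reduces the network to a single hop, decomposes that hop into cyclic blocks, and aligns the function in each block. The converse uses a network whose relays are forced to run a two-party protocol. Such a protocol cannot reveal the sum without revealing both summands.

We also explain why the exact capacity has resisted characterization. Two layers of relays suffice to express the index coding rate of an arbitrary graph. With a third layer, tightness of the cut-set bound becomes undecidable.

**Related Work:** Rai and Dey [7] reduced multiple unicast to sum-networks. Their numbers of sources and destinations grow with the instance, and their reduction preserves solvability but not capacity. Our hardness results parallel the theorem that two unicast sessions are as hard as many [8]. Dong, Sun and Jafar [9] recently found the degrees of freedom for computing a sum over generic single-hop Gaussian channels with two transmitters and two receivers. Our alignment step builds on the three-level code of [1], resembles the X-channel scheme of [10], and certifies ranks by nonvanishing determinants as in [9]. It must cover all channel matrices, since the topology may prevent them from being generic. Li [12] proved that solvability of general network coding problems is undecidable. For capacity we start from a theorem of Yashfe [13], and we adapt constructions of Chan and Grant [14] and of Dougherty and Zeger [15].

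## II. Model

A *network* is a finite directed graph, possibly with cycles. It has two sources $s_1,s_2$ with no incoming arcs and two destinations $t_1,t_2$ with no outgoing arcs. In each time slot, node $u$ sends $X_u\in\mathbb F_2^q$ and node $v$ receives

$$Y_v=\sum_{u\to v}\mathbf G_{uv}X_u ,$$

where the $\mathbf G_{uv}$ are arbitrary binary matrices. Signals are always added modulo 2. ADT networks are the case of shift matrices. A *wireline network* is an acyclic multigraph whose edges each carry one bit per slot. It is the special case in which different edges use different coordinates.

Source $s_i$ holds $S_i$, and $S_1,S_2$ are independent and uniform on $\mathbb F_2^K$. A code runs for $N$ slots, and each relay sends a function of what it received earlier. Both destinations must output $S=S_1+S_2$. The computation capacity $C_{\sf comp}$ is the supremum of the rates $K/N$ achievable with vanishing error probability. By Fano's inequality, the entropy of $S$ given either destination's observation is then at most some $\delta=o(N)$.

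Let $h_{ij}$ be the minimum rank of the transfer matrix from $\Omega$ to its complement, over node sets $\Omega$ that contain $s_i$ but not $t_j$. The *cut-set bound* is

$$h=\min_{i,j}h_{ij}.$$

In a wireline network, $h_{ij}$ is the maximum number of edge-disjoint paths from $s_i$ to $t_j$.

In a wireline network, the $N$-bit block on an edge is a function of the blocks entering its tail. Conversely, any such block code can be pipelined with vanishing loss of rate. We therefore use block codes for these networks.

Our examples are built from *gates*. A gate is an edge with two endpoints of its own. A source or gate *feeds* a gate if a further edge joins the source, or the head of the first gate, to the tail of the second. A destination *reads* a gate if an edge joins the head of the gate to it. We may assume that the head of a gate copies its block to all outgoing edges, and we identify the gate with this block.

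**Definition 1.** An edge of a wireline network is *mixing* if it can be reached from both sources and can reach both destinations. A wireline network is *unmixed* if it has no mixing edge.

## III. Main Results

### A. The Cut-Set Ratio

**Theorem 1.** *Every network satisfies*

$$\tfrac23\,h\le C_{\sf comp}\le h ,$$

*and linear codes achieve every rate below $2h/3$.*

*Proof.* Given the other source, $t_j$ can decode $S_i$. The usual cut-set argument therefore gives $C_{\sf comp}\le h_{ij}$. See Section V for achievability. ∎

**Theorem 2 (Tightness).** *For every integer $h\ge1$ there is a wireline network with cut-set bound $h$ and*

$$C_{\sf comp}\le\frac{2h+1}{3}.$$

*Equality holds when $h\equiv1\pmod 3$.*

*Proof.* See Section IV. ∎

The least capacity among wireline networks with a given $h$ is thus determined to within $1/3$ of a bit.

**Remark 1 (Connectivity Threshold).** Let $R$ be a positive even integer. A min-cut of $3R/2$ guarantees $C_{\sf comp}\ge R$, and a min-cut of $3R/2-1$ does not. In particular, the least connectivity that guarantees rate 2, the case raised in [1], is three.

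**Theorem 3 (Unmixed Networks).** *Every unmixed network has $C_{\sf comp}\ge 4h/5$. For every $h\ge2$ there is an unmixed network with cut-set bound $h$ and $C_{\sf comp}\le(4h+1)/5$.*

*Proof.* See Section VI-B. ∎

### B. The Exact Capacity

Let $G$ be a loopless digraph, and let $\mathrm{In}(v)$ be the set of in-neighbors of $v$. In index coding [17], receiver $v$ wants a message $z_v\in\mathbb F_2^N$ and knows $z_{\mathrm{In}(v)}$. One broadcast word must let every receiver decode without error. The index coding rate $\beta(G)$ is the infimum of the word length divided by $N$, over all codes, linear or not.

**Theorem 4 (Index Coding).** *From any $G$ on $n$ vertices one can construct, in polynomial time, an unmixed network with two layers of gates such that*

$$C_{\sf comp}=17n-\frac{\beta(G)}5 .$$

*Proof.* See Section VI-C. ∎

**Theorem 5 (Undecidability).** *No algorithm decides whether a given unmixed network has $C_{\sf comp}=h$. Moreover, in some unmixed network the supremum of the rates of $\mathbb F_2$-linear codes is strictly below $C_{\sf comp}$.*

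*Proof.* See Section VI-D. ∎

**Remark 2 (More Sources or Destinations).** In the networks used for Theorem 5, a further destination can read the same gates as $t_1$. A further source can be joined to every destination by as many parallel edges as $t_1$ has inputs. Neither change affects $h$ or $C_{\sf comp}$. This gives a dichotomy for wireline networks. With one source or one destination, the cut-set bound is always tight. For any other fixed numbers of sources and destinations, its tightness is undecidable.

## IV. Proof of Theorem 2

Take gates $W_1,\dots,W_{2h+1}$, and let each gate feed the next. The odd gates are fed by $s_1$ and read by $t_1$. The even gates are fed by $s_2$ and read by $t_2$.

For $i=1,\dots,h$, consider the paths

$$s_1\,W_{2i-1}\,t_1,\qquad s_2\,W_{2i}\,t_2,\qquad s_1\,W_{2i-1}W_{2i}\,t_2,\qquad s_2\,W_{2i}W_{2i+1}\,t_1 .$$

Each of these four families consists of $h$ edge-disjoint paths, and $t_2$ has only $h$ inputs. Hence the cut-set bound is $h$.

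Let $Y_1$ and $Y_2$ be the lists of odd and even gates, and put $\Pi=(Y_1,Y_2)$.

**Claim 1.** $H(\Pi\mid S)\ge K-\delta$.

*Proof.* Each gate is a function of the previous gate and of one source. The event that $\Pi$ takes a given value is therefore the intersection of a condition on $S_1$ and a condition on $S_2$. This is the rectangle property of protocols [11]. It makes $S_1$ and $S_2$ independent given $\Pi$, so

$$H(S_1\mid\Pi)=H(S_1\mid\Pi,S_2)=H(S\mid\Pi,S_2)\le\delta .$$

Since $S_1$ is independent of $S$,

$$H(\Pi\mid S)\ge I(\Pi;S_1\mid S)=K-H(S_1\mid\Pi,S)\ge K-\delta.\qquad∎$$

We now count three copies of $K$, as in the converse of [1]:

$$\begin{aligned}
(2h+1)N&\ge H(Y_1)+H(Y_2)\\
&=I(S;Y_1)+I(S;Y_2)+H(Y_1\mid S)+H(Y_2\mid S)\\
&\overset{(a)}\ge 2(K-\delta)+H(\Pi\mid S)\\
&\overset{(b)}\ge 3K-3\delta .
\end{aligned}$$

Here $(a)$ uses Fano's inequality and subadditivity, and $(b)$ is Claim 1. This proves the bound.

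If $h\equiv1\pmod3$, split the gates into consecutive triples. In each triple, the first gate carries a bit of its source, the second adds a bit of the other source, and the third repeats the second. Each destination reads one of the last two gates, so the rate is $(2h+1)/3$. ∎

## V. Achievability Proof of Theorem 1

We use two standard facts, as in [16]. First, finitely many nonzero polynomials over $\mathbb F_2$ are simultaneously nonzero at some point over $\mathbb F=\mathbb F_{2^d}$, once $d$ is large. Second, $d$ uses of a binary linear network form one use of the same network over $\mathbb F$, and one sum in $\mathbb F$ amounts to $d$ binary sums.

### A. Reduction to a Single Hop

**Lemma 1.** *Consider the single-hop network*

$$Y_j=\mathbf H_{1j}X_1+\mathbf H_{2j}X_2,\qquad j=1,2,$$

*where all four $\mathbf H_{ij}$ are invertible $m\times m$ binary matrices. It has a zero-error linear code of rate at least $2m/3$.*

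We also use the max-flow min-cut theorem of [6] in its linear form: for every $\epsilon>0$ and all large $N$, there are causal linear relay operations over $N$ slots under which the transfer matrix from $s_i$ to $t_j$ has rank at least $N(h_{ij}-\epsilon)$. In [6], linear relays are used for layered networks, and general networks are reduced to layered ones by unfolding in time, which preserves linearity. For wireline networks the statement follows from Menger's theorem.

Assume $h\ge1$. Fix $0<\epsilon<1$ and a large $N$, and put $\rho=\lceil N(h-\epsilon)\rceil$. Give each source a linear encoder with $\rho$ inputs, each relay a causal linear rule, and each destination a linear combiner with $\rho$ outputs. Treat all coefficients as indeterminates.

The end-to-end map has the form in Lemma 1, with $\rho\times\rho$ matrices whose entries are polynomials. By the theorem just quoted, each $\det\mathbf H_{ij}$ is a nonzero polynomial. Choose coefficients in $\mathbb F$ that make all four determinants nonzero.

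Viewed over $\mathbb F_2$, this turns $dN$ slots into one use of a network as in Lemma 1, with $m=d\rho$. The resulting rate is at least

$$\frac{2d\rho}{3dN}\ge\frac23(h-\epsilon).$$

Letting $\epsilon\to0$ proves Theorem 1. ∎

### B. Proof of Lemma 1

Take $\mathbf H_{11}X_1$ and $\mathbf H_{21}X_2$ as the new inputs, and multiply $Y_2$ by $\mathbf H_{11}\mathbf H_{12}^{-1}$. The network becomes

$$Y_1=X_1+X_2,\qquad Y_2=X_1+\mathbf\Lambda X_2,$$

where $\mathbf\Lambda=\mathbf H_{11}\mathbf H_{12}^{-1}\mathbf H_{22}\mathbf H_{21}^{-1}$ is invertible.

A common change of basis at the four terminals puts $\mathbf\Lambda$ in rational canonical form. This splits the network into parallel subnetworks, and plays the role of the network decomposition of [1]. It suffices to achieve rate $2r/3$ when $\mathbf\Lambda$ is an invertible $r\times r$ companion matrix.

*(i) The case $r=1$.* The only invertible binary scalar is $1$. Both destinations receive $X_1+X_2$, and the rate is $1$.

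*(ii) The case $r\ge2$.* Use the subnetwork three times, and write $\mathbf\Lambda$ for the resulting $3r\times3r$ block-diagonal matrix. In each block, $\mathbf\Lambda e_{2\ell-1}=e_{2\ell}$ for $\ell\le\lfloor r/2\rfloor$. Since $3\lfloor r/2\rfloor\ge r$, there is a $3r\times r$ matrix $\mathbf W$ such that $[\mathbf W\;\;\mathbf\Lambda\mathbf W]$ has rank $2r$.

For $3r\times r$ matrices $\mathbf A,\mathbf B$ of indeterminates, consider

$$\det[\mathbf A\;\;\mathbf B\;\;\mathbf\Lambda\mathbf B]\qquad\text{and}\qquad\det[\mathbf A\;\;\mathbf\Lambda\mathbf A\;\;\mathbf\Lambda\mathbf B].$$

The first is a nonzero polynomial: take $\mathbf B=\mathbf W$ and let $\mathbf A$ complete a basis. So is the second: take $\mathbf A=\mathbf W$ and let $\mathbf\Lambda\mathbf B$ complete a basis, which is possible because $\mathbf\Lambda$ is invertible. Choose $\mathbf A,\mathbf B$ over $\mathbb F$ that make both nonzero.

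Let $s_1$ hold $a_1,a_2\in\mathbb F^r$ and let $s_2$ hold $b_1,b_2\in\mathbb F^r$. They send

$$X_1=\mathbf Aa_1+\mathbf\Lambda\mathbf Ba_2,\qquad X_2=\mathbf Ab_1+\mathbf Bb_2 .$$

The destinations receive

$$\begin{aligned}
Y_1&=\mathbf A(a_1+b_1)+\mathbf Bb_2+\mathbf\Lambda\mathbf Ba_2,\\
Y_2&=\mathbf Aa_1+\mathbf\Lambda\mathbf Ab_1+\mathbf\Lambda\mathbf B(a_2+b_2).
\end{aligned}$$

Each destination solves for its three vectors and obtains both $a_1+b_1$ and $a_2+b_2$. This gives $2r$ sums in three uses. ∎

## VI. Proofs of Theorems 3, 4 and 5

### A. Networks Built from Digraphs

Let $D$ be a loopless digraph on a vertex set $V$. A *guessing code* of length $N$ is a nonempty set $\Gamma\subseteq(\mathbb F_2^N)^V$ on which every coordinate $z_v$ is a function of $z_{\mathrm{In}(v)}$. The *guessing number* $g(D)$ is the supremum of $\frac1N\log_2|\Gamma|$. It is known that $g(D)=|V|-\beta(D)$ [18], [19]. We write $g_{\sf lin}(D)$ for the supremum over guessing codes that are subspaces.

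Let $U\subseteq V$ be such that $D-U$ is acyclic, and put $k=|U|$. On a guessing code, $z_U$ determines $z$, so $g(D)\le k$.

Define a network $\mathcal N(D,U)$ as follows. Each $v\notin U$ has one gate $z_v$, fed by the gates $z_{\mathrm{In}(v)}$. Each $v\in U$ has four gates:

| Gate | Fed by | Read by |
|---|---|---|
| $x_v$ | $s_1$ | none |
| $z_v$ | $s_2$ | none |
| $y_v$ | $x_v$ and $z_v$ | $t_1$ |
| $y'_v$ | $x_v$ and $z_{\mathrm{In}(v)}$ | $t_2$ |

This network is acyclic. It is unmixed, because the two sources meet only at the gates $y_v$ and $y'_v$, each of which reaches one destination. Its cut-set bound is at most $k$.

**Lemma 2.** *The network $\mathcal N(D,U)$ satisfies*

$$g(D)\le C_{\sf comp}\le\frac{4k+g(D)}5 .$$

*For linear codes, the upper bound holds with $g_{\sf lin}(D)$ in place of $g(D)$.*

The proof needs the following lemma, which is proved in Appendix A.

**Lemma 3.** *For any random $z\in(\mathbb F_2^N)^V$ and any finite random variable $T$,*

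$$H(z\mid T)-\sum_{v\in V}H(z_v\mid z_{\mathrm{In}(v)},T)\le N g(D).$$

*If $z$ and $T$ are linear functions of a uniform binary vector, then $g$ may be replaced by $g_{\sf lin}$.*

*Proof of Lemma 2, lower bound.* We may assume $g(D)>0$. Take a guessing code $\Gamma$ of positive rate. Passing to a Cartesian power, assume that its length $N$ is large. Put $K=\lfloor\log_2|\Gamma|-\sqrt N\rfloor$.

Choose a uniformly random affine map $z_U\mapsto\mathbf Lz_U+c$ into $\mathbb F_2^K$. Its values on distinct words of $\Gamma$ are uniform and pairwise independent. By Chebyshev's inequality, a given target is missed with probability at most $2^K/|\Gamma|\le2^{-\sqrt N}$. Fix a map that misses at most this fraction of the targets. Its image contains more than half of $\mathbb F_2^K$, so $\mathbf L$ is onto.

Source $s_2$ picks $z\in\Gamma$ with $\mathbf Lz_U+c=S_2$, which is possible with probability tending to one. Source $s_1$ picks $x$ with $\mathbf Lx=S_1$. The gates $z_v$ with $v\notin U$ compute their coordinates of $z$. Each gate $y'_v$ recovers $z_v$ from $z_{\mathrm{In}(v)}$. Both $y_v$ and $y_v'$ send $x_v+z_v$, and each destination outputs $\mathbf L(x+z_U)+c=S$.

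*Upper bound.* Put $Y=(y_v)_{v\in U}$, $Y'=(y'_v)_{v\in U}$ and $T=(Y,Y')$. We bound the two terms in Lemma 3.

First, $I(Y;Y')\ge I(S;Y')-H(S\mid Y)\ge K-2\delta$. Hence $H(T)\le2kN-K+2\delta$, and

$$H(S_1,S_2\mid T)=2K-H(T)\ge3K-2kN-2\delta .$$

The variable $Y$ is a function of $(S_1,z)$, and $S_1$ is independent of $(S_2,z)$. Thus $H(S_2\mid z)=H(S\mid z,S_1)\le\delta$, and

$$H(S_1,S_2\mid T)\le H(S\mid T)+H(z\mid T)+H(S_2\mid z)\le H(z\mid T)+2\delta .$$

Combining the last two displays gives

$$H(z\mid T)\ge3K-2kN-4\delta. \tag{1}$$

Second, let $v\in U$. The gates $x_v$ and $z_v$ are independent and determine $y_v$, so

$$H(z_v\mid x_v,y_v)=H(z_v)-H(y_v\mid x_v)\le N-H(y_v\mid S_1).$$

Also,

$$\sum_{v\in U}H(y_v\mid S_1)\ge H(Y\mid S_1)\ge I(S;Y\mid S_1)\ge K-\delta .$$

Therefore

$$\sum_{v\in U}H(z_v\mid x_v,y_v)\le kN-K+\delta .$$

The gates $x_v$ and $z_{\mathrm{In}(v)}$ are independent and determine $y'_v$. The same argument, conditioning on $S_2$, gives

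$$\sum_{v\in U}H(x_v\mid z_{\mathrm{In}(v)},y'_v)\le kN-K+\delta .$$

For $v\in U$ we have

$$H(z_v\mid z_{\mathrm{In}(v)},T)\le H(x_v\mid z_{\mathrm{In}(v)},y_v')+H(z_v\mid x_v,y_v),$$

and for $v\notin U$ the left side is zero. Hence

$$\sum_{v\in V}H(z_v\mid z_{\mathrm{In}(v)},T)\le2(kN-K+\delta). \tag{2}$$

Lemma 3, (1) and (2) give $5K-4kN-6\delta\le Ng(D)$. For a linear code, use the linear case of Lemma 3. ∎

### B. Proof of Theorem 3

For the upper bound, let $D$ be a directed cycle on $h$ vertices and let $U=V$. Each source has $h$ edge-disjoint paths to each destination in $\mathcal N(D,U)$. One coordinate determines a guessing codeword, so $g(D)\le1$. Lemma 2 gives $C_{\sf comp}\le(4h+1)/5$.

For the lower bound, choose a system $\mathcal P_{ij}$ of $h$ edge-disjoint paths from $s_i$ to $t_j$ for each pair $(i,j)$. An edge shared by $\mathcal P_{11}$ and $\mathcal P_{22}$, or by $\mathcal P_{12}$ and $\mathcal P_{21}$, would be mixing. So each edge lies in at most two systems, and two systems that share an edge have a common terminal.

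For each terminal $w\in\{s_1,s_2,t_1,t_2\}$, form $\mathcal N_w$ by doubling the edges shared by the two systems at $w$. An edge is doubled for at most one $w$. Five uses of the network therefore provide one use of each $\mathcal N_w$. It remains to compute $h$ sums per use of each $\mathcal N_w$. We work over $\mathbb F$, with source vectors $a,b\in\mathbb F^h$, and write $\mathbf H_{ij}$ for the map from $s_i$ to $t_j$.

*(i) The case $w=t_1$.* Give each source $h$ inputs, $t_1$ a total of $2h$ outputs, and $t_2$ a total of $h$ outputs. The systems $\mathcal P_{11}$ and $\mathcal P_{21}$ are now disjoint. Routing shows that $[\mathbf H_{11}\;\mathbf H_{21}]$, $\mathbf H_{12}$ and $\mathbf H_{22}$ each have a nonzero determinant polynomial. Choose coefficients that make all three invertible. The sources send $\mathbf H_{12}^{-1}a$ and $\mathbf H_{22}^{-1}b$. Then $t_2$ receives $a+b$, and $t_1$ decodes both $a$ and $b$.

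*(ii) The case $w=s_1$.* Give $s_1$ a total of $2h$ inputs, $s_2$ a total of $h$ inputs, and each destination $h$ outputs. In the same way, make $\mathbf H_{21}$, $\mathbf H_{22}$ and the map from $s_1$ to all $2h$ outputs invertible. Source $s_2$ sends $b$. Source $s_1$ sends the input that produces $(\mathbf H_{21}a,\mathbf H_{22}a)$. Then $t_j$ receives $\mathbf H_{2j}(a+b)$.

The cases $w=t_2$ and $w=s_2$ are symmetric. ∎

### C. Proof of Theorem 4

Form $D$ from $G$ by adding a directed path $1\to2\to\dots\to20n$ and an arc from every path vertex to every vertex of $G$. Let $U=V$, so that $k=21n$.

On any guessing code for $D$, the coordinate $z_1$ is constant, and by induction so is every path coordinate. Hence $g(D)=g(G)=n-\beta(G)$. Lemma 2 gives

$$C_{\sf comp}\le\frac{84n+n-\beta(G)}5=17n-\frac{\beta(G)}5 .$$

For achievability, list the $80n$ gates of the path vertices as

$$y_1',\,x_1,\,y_1,\,z_1,\,y_2',\,x_2,\,y_2,\,z_2,\,\dots$$

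In this list, each $x$ or $z$ gate feeds its neighbors. Any window of five consecutive gates computes one sum $a+b$, as follows. Its $x$ gates carry $a$ and its $z$ gates carry $b$. Each of its other gates adds up its neighbors inside the window. Each destination adds up what it reads from the window. The four connections inside the window join each source to each destination exactly once, so both destinations obtain $a+b$.

We use two modes.

- *Mode A* splits the list into $16n$ windows.
- *Mode B* splits the list into $5n$ groups of sixteen gates. Each group holds three windows followed by one free $z$ gate. This gives $15n$ sums and $5n$ free bits per slot.

Use Mode B for a fraction $\theta$ of the block, where $5n\theta$ is slightly larger than $\beta(G)$. This is possible because $\beta(G)\le n$. The path gates then compute $(16-\theta)n$ sums per slot.

The sources put fresh data on $x_v$ and $z_v$ for the vertices $v$ of $G$. On the free gates, $s_2$ sends an index codeword for these $z_v$. The free gates feed $y'_v$ for every vertex $v$ of $G$, so this gate decodes $z_v$. Both $y_v$ and $y'_v$ send $x_v+z_v$, which gives $n$ more sums per slot. The total rate is $17n-\theta n$, which approaches $17n-\beta(G)/5$. ∎

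### D. Proof of Theorem 5

Let $\overline{\Gamma^*_n}$ be the closure of the set of vectors $(H(\xi_I))_{I\subseteq[n]}$, where $\xi_1,\dots,\xi_n$ are finite random variables. This set is a convex cone. Yashfe [13, Theorem 1] proved that no algorithm decides, given $n$ and an integer vector $f$, whether $f\in\overline{\Gamma^*_n}$.

A vector that violates $f(\emptyset)=0$ or $0\le f(I)\le f([n])$ can be rejected at once. The following lemma, proved in Appendix B, handles the rest.

**Lemma 4.** *From an integer vector $f$ satisfying these conditions, one can compute a pair $(D,U)$ with $D-U$ acyclic such that $g(D)=|U|$ if and only if $f\in\overline{\Gamma^*_n}$. If $g_{\sf lin}(D)=|U|$, then $f$ is a limit of scaled rank functions of subspace arrangements.*

By Lemma 2, the network $\mathcal N(D,U)$ has $C_{\sf comp}=k$ if and only if $g(D)=k$, that is, if and only if $f\in\overline{\Gamma^*_n}$. Since $C_{\sf comp}\le h\le k$, this holds exactly when $h=k$ and $C_{\sf comp}=h$. The value $h$ is computable. An algorithm for deciding $C_{\sf comp}=h$ would therefore contradict Yashfe's theorem.

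For the second statement, recall that rank functions satisfy Ingleton's inequality, while some entropy vectors on four variables violate it [22]. The cone $\overline{\Gamma^*_4}$ is convex and has nonempty interior in $\mathbb R^{15}$, so its rational points are dense in it. It therefore contains an integer vector $f$ that violates the inequality. For this $f$, Lemma 4 gives $g(D)=k$ and $g_{\sf lin}(D)<k$. By Lemma 2, $C_{\sf comp}=k$, while linear codes achieve at most $(4k+g_{\sf lin}(D))/5<k$. ∎

## VII. Discussion

### A. Fixed Rates

The rate $k$ in the proof of Theorem 5 grows with the instance, so an exact criterion may exist for each fixed rate. For rate 2, we have settled every network with $h\ne2$ and shown that both outcomes occur when $h=2$. We do not give a criterion for that remaining case.

### B. Odd Characteristic

The proof of Theorem 2 applies unchanged to modulo-$p$ sums. The proof of Lemma 1 does not, because over $\mathbb F_p$ a $1\times1$ block may differ from $1$. We leave open whether the optimal constant for wireline networks is still $2/3$ when $p$ is odd.

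### C. Approximation

By Theorem 1, four max-flow computations determine the capacity of a wireline network to within a factor $3/2$. Theorem 2 shows that no guarantee based on $h$ alone has a better factor. Theorem 5 excludes exact algorithms, but it does not exclude better approximations that use more of the topology.

## VIII. Conclusion

When two destinations want the modulo-2 sum of two sources, every linear deterministic network supports two thirds of its cut-set bound, and wireline networks already show that this fraction is optimal. For networks without mixing edges the optimal fraction is four fifths. Even in that smaller class, the exact capacity encodes index coding, linear codes can fall short of it, and its equality with the cut-set bound is undecidable.

## Appendix A: Proof of Lemma 3

It suffices to prove the inequality for each value of $T$ and then average, so assume that $T$ is constant. The argument uses the pigeonhole idea for co-located sources from [20].

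Take $m$ independent copies of $z$, and fix $\eta>0$. By the Slepian–Wolf theorem [21], each $z_v^m$ has a bin index with at most

$$2^{m(H(z_v\mid z_{\mathrm{In}(v)})+\eta)}$$

values, such that a decoder recovers $z_v^m$ from this index and $z^m_{\mathrm{In}(v)}$ with probability tending to one.

For large $m$, the set of sequences on which all decoders succeed has probability at least $1/2$. It therefore has at least $2^{m(H(z)-\eta)}$ elements. Partition it according to the tuple of bin indices. Each part is a guessing code of length $mN$. The largest part shows that

$$Ng(D)\ge H(z)-\sum_vH(z_v\mid z_{\mathrm{In}(v)})-(|V|+1)\eta .$$

Now let $\eta\to0$.

In the linear case, the conditional entropies do not depend on the value of $T$. Given $T=0$, the vector $z$ is uniform on a subspace $\Gamma_0$ of dimension $H(z\mid T)$. The subspace

$$E_v=\{z_v: z\in\Gamma_0,\ z_{\mathrm{In}(v)}=0\}$$

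has dimension $H(z_v\mid z_{\mathrm{In}(v)},T)$. For each $v$, require $z_v$ to lie in a fixed complement of $E_v$. This lowers the dimension by at most $\sum_v\dim E_v$. On the resulting subspace, $z_{\mathrm{In}(v)}=0$ implies $z_v=0$, so it is a guessing code. ∎

## Appendix B: Proof of Lemma 4

A *variable of width $c$* is a set of $c$ vertices, and so holds $cN$ bits. An arc between two variables stands for all arcs between their vertices.

Put $r=f([n])$, let $I$ range over the nonempty subsets of $[n]$, and let $i$ range over $[n]$. The digraph $D$ has the following variables. Those named $\kappa$ are called *keys*, and $M_I$ denotes $(M_i)_{i\in I}$.

| Variable | Width | In-neighbors |
|---|---|---|
| $Z$ | $r$ | $M_0$ and all keys $\kappa_{0,\cdot}$ |
| $P_I$ | $f(I)$ | $Z$ |
| $Q_I$ | $r-f(I)$ | $Z$ |
| $M_0$ | $r$ | $Z$ and all keys $\kappa_{0,\cdot}$ |
| $M_i$ | $f(\{i\})$ | $Z$ and all keys $\kappa_{i,\cdot}$ |
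| $\kappa_{i,I}$, for $i\in I$ | $f(\{i\})$ | $M_i$, $P_I$ and all other keys |
| $\kappa_{0,I}$ | $r$ | $M_0$, $M_I$, $Q_I$ and all other keys |

Let $U$ consist of $Z$ and the keys, and put $k=|U|$. Then $D-U$ has no arcs. Write $\mathcal K$ for the list of all keys. Encoding entropy constraints by capacities follows [14], and testing decodability with keys follows [15].

**If $f\in\overline{\Gamma^*_n}$, then $g(D)=k$.** Fix $\epsilon>0$. Choose $\xi=(\xi_1,\dots,\xi_n)$ with $|H(\xi_I)-f(I)|<\epsilon$ for all $I$, and take $N$ independent copies, with $N$ large. Constants in $O(\cdot)$ depend only on $f$.

If $H(\alpha\mid\zeta)\le c+2\epsilon$, then some $cN$-bit function $\phi$ of $\alpha^N$ satisfies $H(\alpha^N\mid\phi,\zeta^N)=O(\epsilon N)$. To obtain it, take a Slepian–Wolf code of rate $c+3\epsilon$ and discard the excess bits.

This gives a function $Z$ of $\xi^N$, functions $X_i$ of $\xi_i^N$, functions $P_I$ of $\xi_I^N$, and functions $Q_I$ of $\xi^N$. They have the widths in the table, with $X_i$ of width $f(\{i\})$, and each of

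$$H(\xi^N\mid Z),\quad H(\xi_i^N\mid X_i),\quad H(\xi_I^N\mid P_I),\quad H(\xi^N\mid Q_I,\xi_I^N)$$

is $O(\epsilon N)$. Let the keys be uniform and independent of one another and of $\xi^N$. Set

$$M_0=Z+\sum_I\kappa_{0,I},\qquad M_i=X_i+\sum_{I\ni i}\kappa_{i,I}.$$

Every variable now has entropy $O(\epsilon N)$ given its in-neighbors:

- $Z$ is determined exactly.
- $P_I$, $Q_I$, $M_0$ and $M_i$ are nearly determined, because $Z$ nearly determines $\xi^N$.
- $\kappa_{i,I}$ is nearly determined, because $P_I$ nearly determines $X_i$.
- $\kappa_{0,I}$ is nearly determined, because $M_I$ and the other keys give $X_I$, which together with $Q_I$ nearly determines $Z$.

The joint entropy is at least $H(Z)+H(\mathcal K)\ge(k-O(\epsilon))N$. Lemma 3 gives $g(D)\ge k-O(\epsilon)$. Since $\epsilon$ is arbitrary, $g(D)=k$.

**If $g(D)=k$, then $f\in\overline{\Gamma^*_n}$.** Let the variables be uniform on a guessing code with $\log_2|\Gamma|\ge(k-\epsilon)N$. They are all functions of $(Z,\mathcal K)$, whose total width is $k$. Hence any variable of width $c$ in $U$ has entropy at least $(c-\epsilon)N$ given the other variables in $U$.

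**Claim 2.** *Let a key $\kappa$ and a variable $M$ both have width $c$, and let $\mathcal K'$ be the list of the other keys. Suppose that $J$ is a function of $(Z,\mathcal K')$ and that $\kappa$ is a function of $(M,J,\mathcal K')$. Then $H(M\mid J,\mathcal K)\le\epsilon N$.*

*Proof.* We have

$$I(M;\kappa\mid J,\mathcal K')=H(\kappa\mid J,\mathcal K')\ge H(\kappa\mid Z,\mathcal K')\ge(c-\epsilon)N .$$

Subtract this from $H(M\mid J,\mathcal K')\le cN$. ∎

Apply Claim 2 with $(\kappa,M,J)=(\kappa_{i,I},M_i,P_I)$. This gives $H(M_i\mid P_I,\mathcal K)\le\epsilon N$ for each $i\in I$. Therefore

$$H(M_I\mid\mathcal K)\le H(P_I)+n\epsilon N\le(f(I)+n\epsilon)N. \tag{3}$$

Next apply it with $\kappa=\kappa_{0,I}$, $M=M_0$ and $J=(M_I,Q_I)$. Since $Z$ is a function of $(M_0,\mathcal K)$, we obtain $H(Z\mid M_I,Q_I,\mathcal K)\le\epsilon N$. Therefore

$$H(M_I\mid\mathcal K)\ge H(Z\mid\mathcal K)-H(Q_I)-\epsilon N\ge(f(I)-2\epsilon)N. \tag{4}$$

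The vector $\big(H(M_I\mid\mathcal K)/N\big)_I$ is a scaled average of entropy vectors, so it lies in $\overline{\Gamma^*_n}$. By (3) and (4), it tends to $f$ as $\epsilon\to0$. Hence $f\in\overline{\Gamma^*_n}$. If $\Gamma$ is a subspace, then $I\mapsto H(M_I\mid\mathcal K)$ is the rank function of a subspace arrangement, which proves the last statement of the lemma. ∎

## References

[1] C. Suh, N. Goela and M. Gastpar, "Computation in multicast networks: Function alignment and converse theorems," *IEEE Trans. Inf. Theory*, 2016. arXiv:1209.3358.

[2] R. Ahlswede, N. Cai, S.-Y. R. Li and R. W. Yeung, "Network information flow," *IEEE Trans. Inf. Theory*, 2000.

[3] R. Appuswamy, M. Franceschetti, N. Karamchandani and K. Zeger, "Network coding for computing: Cut-set bounds," *IEEE Trans. Inf. Theory*, 2011.

[4] A. Ramamoorthy, "Communicating the sum of sources over a network," arXiv:0805.0051, 2008. Extended version with M. Langberg, *IEEE J. Sel. Areas Commun.*, 2013.

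[5] B. K. Rai, B. K. Dey and S. Shenvi, "Some bounds on the capacity of communicating the sum of sources," arXiv:0907.2090, 2009.

[6] A. S. Avestimehr, S. N. Diggavi and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

[7] B. K. Rai and B. K. Dey, "On network coding for sum-networks," *IEEE Trans. Inf. Theory*, 2012.

[8] S. Kamath, D. N. C. Tse and C.-C. Wang, "Two-unicast is hard," *Proc. IEEE ISIT*, 2014.

[9] Y. Dong, H. Sun and S. A. Jafar, "Degrees of freedom of over-the-air computation over a MIMO Gaussian network with two transmitters and two receivers," arXiv:2606.06770, 2026.

[10] S. A. Jafar and S. Shamai, "Degrees of freedom region of the MIMO X channel," *IEEE Trans. Inf. Theory*, 2008.

[11] A. C.-C. Yao, "Some complexity questions related to distributive computing," *Proc. ACM STOC*, 1979.

[12] C. T. Li, "Undecidability of network coding, conditional information inequalities, and conditional independence implication," *IEEE Trans. Inf. Theory*, 2023.

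[13] G. Yashfe, "On the recognition problem for limits of entropy functions," arXiv:2509.06302, 2025.

[14] T. Chan and A. Grant, "Entropy vectors and network codes," arXiv:cs/0702063, 2007.

[15] R. Dougherty and K. Zeger, "Nonreversibility and equivalent constructions of multiple-unicast networks," *IEEE Trans. Inf. Theory*, 2006.

[16] R. Koetter and M. Médard, "An algebraic approach to network coding," *IEEE/ACM Trans. Netw.*, 2003.

[17] Z. Bar-Yossef, Y. Birk, T. S. Jayram and T. Kol, "Index coding with side information," *IEEE Trans. Inf. Theory*, 2011.

[18] S. Riis, "Graph entropy, network coding and guessing games," arXiv:0711.4175, 2007.

[19] F. Arbabjolfaei and Y.-H. Kim, "Three stories on a two-sided coin: Index coding, locally recoverable distributed storage, and guessing games on graphs," arXiv:1511.01050, 2015.

[20] M. Langberg and M. Effros, "Network coding: Is zero error always possible?" *Proc. Allerton Conf.*, 2011.

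[21] D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory*, 1973.

[22] D. Hammer, A. Romashchenko, A. Shen and N. Vereshchagin, "Inequalities for Shannon entropy and Kolmogorov complexity," *J. Comput. Syst. Sci.*, 2000.
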